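\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\wfd}{wfd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\init}{in}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Cohen-Macaulay modules of covariants]{Cohen-Macaulay modules of
covariants, tilting modules \& the special orthogonal group}
\author{Claude}
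\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=SO_n(K)$ act on $X=V^{\oplus m}$, where $V=K^n$, $m\ge n\ge 3$, and
$K$ is algebraically closed of characteristic $p>0$. The ring $K[X]^G$ is
known to be Cohen-Macaulay. We consider the same question for the module of
covariants $(U\otimes K[X])^G$ of an arbitrary finite-dimensional $G$-module
$U$, and give a necessary and sufficient condition valid for all $p$,
including $p=2$. For $p\ge n$ we deduce a classification: the module is
Cohen-Macaulay if and only if $U$ is a direct sum of tilting modules
$T(\lambda)$ with $\lambda_1\le m-n+1$. The bound on $p$ is optimal for every
$n\ge4$. As applications, we obtain a formula for the depth, and we classify
the Cohen-Macaulay modules of covariants for the adjoint action of $SL_2(K)$
on $m$ copies of $sl_2(K)$, for all $p$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let
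$V=K^n$, $n\ge3$, carry a non-degenerate quadratic form. Let $G=SO_n(K)$ act
diagonally on $X=V^{\oplus m}$, $m\ge n$, and put $R=K[X]$. Lakshmibai,
Raghavan, Sankaran and Shukla \cite{lrss} proved by standard monomial theory
that $R^G$ is Cohen-Macaulay when $p\ne2$. By a theorem of Hashimoto
\cite{ha}, $R^G$ is even strongly $F$-regular (see also \cite{csv}), and his
theorem applies to $p=2$ as well (cf.\ \S\ref{ringA}).

The ring $R^G$ is the case $U=K$ of the \emph{module of covariants}
$$M(U)=(U\otimes R)^G,$$
$U$ being a finite-dimensional rational $G$-module. Our goal is to extend the
theorem of \cite{lrss} to all the $U$ for which it is true. Write the weights
of $G$ as $\mu=(\mu_1,\dots,\mu_r)$, $r=\lfloor n/2\rfloor$, and define the
\emph{width} of $U$ to be the largest $|\mu_i|$ over all weights $\mu$ of $U$.

\begin{mainthm}
Let $U\neq0$ be any finite-dimensional rational $G$-module.
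\begin{enumerate}
\item $M(U)$ is Cohen-Macaulay if and only if $U$ has width $\le m-n+1$ and
$H^i(G,U\otimes R)=H^i(G,U^*\otimes R)=0$ for all $i>0$.
\item Let $p\ge n$ or $n=3$. Then $M(U)$ is Cohen-Macaulay if and only if $U$
is a tilting module of width $\le m-n+1$.
\item Let $p<n$ and $n\ge4$. Then for every $m\ge n^2$ there is a $U$ which is
not tilting and for which $M(U)$ is Cohen-Macaulay.
\end{enumerate}
\end{mainthm}

The three parts are Theorems \ref{criterion}, \ref{classification} and
\ref{sharp}. The vanishing in (1) holds for every tilting module, so the
``if'' part of (2) is valid for all $p$. By (3), the hypothesis of (2) cannot
be weakened. Outside that hypothesis we have the criterion (1), but no list of
the modules which satisfy it.

In characteristic $0$, the question of which modules of covariants are
Cohen-Macaulay goes back to Stanley \cite{st}. Van den Bergh \cite{vdb} gave a
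general sufficient condition, and Brion \cite{br} showed that such modules are
rare. For orthogonal groups in characteristic $0$, an explicit
characterization is due to Alexander and Hunziker (announced in \cite{ah}; see
also \cite{eh}). In characteristic $p$, the closest results known to us
concern groups of type $A$. Buchweitz, Leuschke and Van den Bergh \cite{blv}
constructed Cohen-Macaulay modules over determinantal rings from tensor
products of exterior powers. Raedschelders, \v Spenko and Van den Bergh
\cite[Appendix A]{rsv} determined which tilting modules give Cohen-Macaulay
modules for $SL_2$ acting on copies of $K^2$, proved the sufficiency for all
Grassmannians, and observed that an induced module may fail to give one. The
idea of finding covariants of tilting modules among the Frobenius summands of
the invariant ring comes from \cite{rsv}. Steinberg modules were used for the
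$F$-regularity of invariant rings in \cite{ha}, and group cohomology as an
obstruction to Cohen-Macaulayness in \cite{ke}. In the Main Theorem no
hypothesis is made on $U$, and in (2) the tilting property is a conclusion.

The proof consists of the following steps.

\begin{itemize}
\item For $n$ even we write down a highest weight vector and a lowest weight
vector in $R$ whose product contains the $(p^e-1)$-th power of the product of
all the variables (cf.\ Proposition \ref{fg}).
\item With these we split off modules $M(T(\lambda))$ from a Frobenius direct
image of $R^G$. Taking slices, we find for all $n$ that $M(T(\lambda))$ is
Cohen-Macaulay if $\lambda_1\le m-n+1$ (cf.\ Theorem \ref{tilting}).
\item We prove that the bound on the width is necessary, by reduction to
$SO_2(K)$ (cf.\ Proposition \ref{necessary}).
\item For $U$ within this bound we obtain a duality between the cohomology of
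$U\otimes R$ and that of $U^*\otimes R$ (cf.\ Proposition \ref{duality}).
Combined with an estimate for the fibers of $X\to\Spec R^G$ (cf.\ Lemma
\ref{small}), it gives (1).
\item For $p\ge n$ we show that $R$ contains each $T(\lambda)$ with
$\lambda_1\le m-n+1$ as a direct summand (cf.\ Lemma \ref{summand}). This
gives (2).
\item For $p<n$ we find a non-split embedding of a tilting module through
which all its maps to $R$ factor (cf.\ Lemma \ref{cokernel}). The cokernel
gives (3).
\end{itemize}

As a first application, for $p\ge n$ and $U$ a module of width $\le m-n+1$
with a good filtration, we show that $\dim R^G-\depth M(U)$ is the Weyl
filtration dimension of $U$ (cf.\ Theorem \ref{depth}). As a second
application, we treat the adjoint action of $SL_2(K)$ (cf.\ Theorem
\ref{sl2}).

In \S\ref{prelim} we fix notation and recall facts on tilting modules. In
\S\ref{geometry} we study slices and fibers of the quotient map. In
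\S\ref{primitive} we construct the highest weight vectors, and in
\S\ref{cmtilt} we apply them. The three parts of the Main Theorem are proved
in \S\ref{crit}, \S\ref{large} and \S\ref{smallp}, and \S\ref{adjoint} deals
with $SL_2(K)$.

\section{Preliminaries}\label{prelim}

\subsection{The groups $G_n$}
Let $V=V_n$ have the basis $e_{\pm1},\dots,e_{\pm r}$, together with $e_0$ if
$n=2r+1$. Let $x_i,y_i,z$ be the coordinates dual to $e_i,e_{-i},e_0$. The
quadratic form is $Q=\sum x_iy_i$ or $Q=\sum x_iy_i+z^2$, and
$\langle\,,\rangle$ is its polar form. A quadratic form is called
\emph{non-degenerate} if it is equivalent to one of these, that is, if its
discriminant (half-discriminant, in odd dimension) is non-zero. Let
$G=G_n=SO_n(K)$ be the reduced identity component of the orthogonal group. It
is semisimple for $n\ge3$, while $G_2$ is a torus and $G_1$ is trivial.

Let $\eps_i$ be the weight of $x_i\in V^*$ under the diagonal torus, and put
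$\omega_k=\eps_1+\dots+\eps_k$, $\omega_0=0$. Let $B$ be the Borel subgroup
stabilizing the subspaces $Kx_1+\dots+Kx_k$, $k\le r$. Its roots are the
positive roots; they are positive in the lexicographic order. Their half sum
is $\rho$. A vector in a $G$-module is \emph{primitive of weight $\lambda$} if
$B$ acts on it through $\lambda$. Such a vector is zero unless $\lambda$ is
dominant.

We regard $G_{n-2}$ as the subgroup of $G_n$ fixing $e_r$ and $e_{-r}$. For
$n$ even we regard $G_{n-1}$ as the stabilizer of $e_r+e_{-r}$, and $V_{n-1}$
as the orthogonal of this vector. In both cases, restricting a weight amounts
to dropping its last coordinate.

Unless stated otherwise, $m\ge n\ge3$. We put
$$A=R^G,\qquad Y=\Spec A,\qquad c=m-n+1,\qquad d=mn-\tbinom n2 .$$
The points of $X$ are written $(v_1,\dots,v_m)$, and $U$ always denotes a
non-zero finite-dimensional rational $G$-module.

\subsection{Good filtrations and tilting modules}
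Let $\nabla(\lambda)$, $\Delta(\lambda)$ and $L(\lambda)$ be the induced
module, the Weyl module and the simple module of highest weight $\lambda$. A
module is \emph{good} if it has a filtration with quotients $\nabla(\lambda)$.
Weyl filtrations are defined likewise with the $\Delta(\lambda)$. A
finite-dimensional module is \emph{tilting} if it is good and has a Weyl
filtration. For Facts 1 and 2, see \cite[II.4, II.E]{ja} and \cite{ma}.

\head{Fact 1.} If $N$ has a Weyl filtration and $N'$ is good, then
$\Ext^i_G(N,N')=0$ for $i>0$. A finite-dimensional $N$ has a Weyl filtration
if $\Ext^1_G(N,\nabla(\mu))=0$ for all $\mu$. Direct summands and tensor
products of good modules are good, and so is the quotient of a good module by
a good submodule. Duality interchanges finite good filtrations and finite Weyl
filtrations.

\head{Fact 2.} The indecomposable tilting modules are the $T(\lambda)$,
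$\lambda$ dominant. Here $T(\lambda)$ has highest weight $\lambda$, with
weight space spanned by one vector $t_\lambda$, and its width is $\lambda_1$.
There is an injection $\Delta(\lambda)\to T(\lambda)$ whose cokernel has a
Weyl filtration, and a surjection $T(\lambda)\to\nabla(\lambda)$ with good
kernel. Consequently:
\begin{enumerate}
\item[(a)] a primitive vector of weight $\lambda$ in a good module $N$ is the
image of $t_\lambda$ under a $G$-map $T(\lambda)\to N$;
\item[(b)] if $\lambda$ is the lexicographically largest weight of a tilting
module $N$, then $T(\lambda)$ is a direct summand of $N$;
\item[(c)] a module of width $\le c$ with a finite Weyl filtration embeds in a
tilting module of width $\le c$ so that the cokernel has a Weyl filtration.
\end{enumerate}

\head{Fact 3.} Good $G_{2r+2}$-modules restrict to good modules for $G_{2r}$
and for $G_{2r+1}$; hence tilting modules restrict to tilting modules. The
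first case is that of a Levi subgroup \cite{ma}. The second is that of the
centralizer of a graph automorphism of the simply connected cover (Brundan's
conjecture; see the last theorem of \cite{vdk}). Both hold for all $p$.

\head{Fact 4.} If $U$ has width $\le c$, then $U$ is isomorphic, in the
derived category of $G$-modules, to a bounded complex of tilting modules of
width $\le c$. Indeed, there are no higher extensions between tilting modules,
so the objects isomorphic to such complexes form a triangulated subcategory.
By induction on $\lambda$, it contains every $L(\lambda)$ with
$\lambda_1\le c$.

\begin{rem}\label{sign}
For $n$ even, the isometry interchanging $e_r$ and $e_{-r}$ normalizes $G$,
acts on $R$, and changes the sign of $\lambda_r$ in $T(\lambda)$. So in
questions about $T(\lambda)$ and $R$ we may assume $\lambda_r\ge0$.
\end{rem}

\subsection{The ring $A$}\label{ringA}
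The projective quadric $Q=0$ is a flag variety of $G$. Hence
\begin{equation}\label{quadric}
K[V]_a/Q\,K[V]_{a-2}\cong\nabla(a\eps_1).
\end{equation}
Thus $K[V]$ is good, and by Fact 1 so is $R$. We recall

\begin{thm}[\cite{ha}]
If a connected reductive group over $K$ acts linearly on a polynomial ring
which is a good module, then the ring of invariants is strongly $F$-regular,
and in particular Cohen-Macaulay.
\end{thm}

Since $G$ is connected and has no non-trivial characters, the prime factors in
$R$ of an invariant are invariant. So $A$ is factorial. Being Cohen-Macaulay,
it is Gorenstein \cite[3.3.19]{bh}. Two coprime elements of $A$ are coprime in
$R$, and it follows that the finitely generated torsion-free $A$-module $M(U)$
is reflexive. It is non-zero, and $\dim A=d$, by Lemma \ref{torsor} below. By
local duality,
\begin{equation}\label{localduality}
\depth M(U)=d-\max\{i\mid \Ext^i_A(M(U),A)\ne0\},
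\end{equation}
the depth being taken at the homogeneous maximal ideal. If $M(U)$ is
Cohen-Macaulay, then so is its $A$-dual \cite[3.3.10]{bh}.

\section{The quotient map $X\to Y$}\label{geometry}

In this section we compare the modules $M(U)$ for different $n$, and we bound
the fibers of the surjective map $X\to Y$.

\subsection{Slices}
\begin{lem}\label{slice}
Let $X_1,X_2$ be representations of $G$, and let $X_1\to D$ be an invariant
morphism to a smooth affine variety. Let $D'\to D$ be a flat morphism, with
$D'$ smooth and affine. Suppose that $X_1\times_DD'\cong G/H\times D'$ as
$G$-schemes over $D'$, with $H$ reductive. If $(U\otimes K[X_1\times X_2])^G$
is Cohen-Macaulay, then so is $(U\otimes K[X_2])^H$.
\end{lem}

\begin{proof}
Invariants commute with flat base change, so
$$(U\otimes K[X_1\times X_2])^G\otimes_{K[D]}K[D']\cong
(U\otimes K[X_2])^H\otimes K[D'],$$
compatibly with the same isomorphism for $U=K$. A flat morphism of smooth
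varieties has Cohen-Macaulay fibers. Hence the left side is Cohen-Macaulay
\cite[2.1.7]{bh}, and the result follows.
\end{proof}

We use the lemma in two situations.

\head{(S1)} Let $1\le k<n$, with $k$ or $n$ even. Let
$X_1=V^{\oplus k}=\Hom(V_k,V)$, let $D$ be the space of quadratic forms on
$V_k$, and send $x\in X_1$ to $Q\circ x$. Let $D'=GL_k\to D$ be the orbit map
of the standard form. It is faithfully flat onto the open set of
non-degenerate forms. Then $X_1\times_DD'$ is the product of $D'$ with the
scheme of isometric maps $V_k\to V_n$, which is $G_n/G_{n-k}$. The last
assertion follows by iterating two standard cases, valid for all $p$: the
scheme of hyperbolic pairs is $G_n/G_{n-2}$ for $n\ge3$, and the affine
quadric $Q=1$ is $G_n/G_{n-1}$ for $n$ even.

\head{(S2)} Let $n=3$. Identify $V_4$ with the space of $2\times2$ matrices,
with $Q=\det$. Then $G_3=PGL_2$ acts by conjugation, and $V_3=sl_2$. Take
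$X_1=V_4$, mapped to $D=\mathbb A^2$ by trace and determinant, and take for
$D'$ the diagonal matrices with distinct eigenvalues. Here $H$ is the maximal
torus, which we identify with $G_2$. As an $H$-module, $V_4=V_2\oplus K^2$.

\medskip
Take $k=2$ in (S1). Since $V_n=V_{n-2}\oplus K^2$ as a $G_{n-2}$-module, we
obtain

\begin{cor}\label{down}
Let $n\ge4$. If $M(U)$ is Cohen-Macaulay, then so is the module of covariants
of type $U$ for $G_{n-2}$ acting on $V_{n-2}^{\oplus(m-2)}$.
\end{cor}

Note that this reduction does not change $c$.

\begin{lem}\label{cut}
Let $n$ be odd, $\widetilde R=K[V_{n+1}^{\oplus m}]$ and
$\widetilde M(U)=(U\otimes\widetilde R)^{G_n}$. If $H^1(G,U\otimes R)=0$, then
$M(U)$ is Cohen-Macaulay if and only if $\widetilde M(U)$ is.
\end{lem}

\begin{proof}
We have $R=\widetilde R/(l_1,\dots,l_m)$, where the $l_j$ are independent
invariant linear forms. Filter $\widetilde R/(l_1,\dots,l_j)$ by the powers of
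$(l_{j+1},\dots,l_m)$. The filtration is finite in each degree, and its
quotients are sums of copies of $R$. Hence
$H^1(G,U\otimes\widetilde R/(l_1,\dots,l_j))=0$ for all $j$. So
$l_1,\dots,l_m$ is a homogeneous regular sequence on $\widetilde M(U)$ with
quotient $M(U)$. The case $U=K$ shows that $\widetilde R^G\to A$ is
surjective, and the result follows.
\end{proof}

\subsection{The free locus}
Let $\delta\in A$ be the discriminant, or half-discriminant, of the form
induced by $Q$ on $v_1,\dots,v_{n-1}$. Let $\dd\subset A$ be the ideal
generated by the $GL_m$-translates of $\delta$. Its zero set in $X$ consists
of the tuples whose span contains no non-degenerate subspace of dimension
$n-1$.

\begin{lem}\label{torsor}
\begin{enumerate}
\item $X\to Y$ is a $G$-torsor outside $V(\dd)$. In particular $\dim A=d$, the
module $M(U)$ generates $U\otimes R[1/\delta]$ over $R[1/\delta]$, and
$H^i(G,U\otimes R)$ is supported in $V(\dd)$ for $i>0$.
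\item The natural map $M(U^*)\to\Hom_A(M(U),A)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
By (S1) with $k=n-1$, the map $X\to Y$ becomes a trivial torsor after a
faithfully flat base change of $\Spec A[1/\delta]$. The same holds for the
translates of $\delta$, which gives (1).

The zero set of $\dd$ in $X$ is a proper closed subset of the irreducible
variety of tuples of rank $<n$. So it contains no hypersurface. Since $A$ is
factorial, $\hgt\dd\ge2$. The map in (2) is a map of reflexive modules, and by
(1) it is an isomorphism outside $V(\dd)$. Hence it is an isomorphism.
\end{proof}

\subsection{The fibers}
For a prime $\pp$ of $A$, let $\gamma(\pp)$ be the least height of a prime of
$R$ lying over $\pp$.

\begin{lem}\label{small}
If $\pp\ne0$, then $\hgt\pp<2\gamma(\pp)$.
\end{lem}

\begin{proof}
Give $V\oplus V$ the form $Q\oplus(-Q)$. Two points of $X$ with the same image
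in $Y$ induce the same quadratic form on $K^m$. So they define $m$ vectors of
$V\oplus V$ lying in a maximal totally singular subspace.

Unless $p=2$ and $n$ is odd, the form on $V\oplus V$ is non-degenerate. Its
maximal totally singular subspaces then have dimension $n$, and they form two
irreducible projective families of dimension $\binom n2$. The graph of the
identity and the graph of a reflection meet in codimension one, so they lie in
different families. If $p=2$ and $n$ is odd, the form comes from a
non-degenerate form on $(V\oplus V)/K(e_0,e_0)$. The maximal totally singular
subspaces again have dimension $n$. They form one irreducible projective
family of dimension $\binom n2$, which contains the graph of the identity.

In all cases, therefore, $X\times_YX$ is contained in a union of at most two
irreducible closed subsets of $X\times X$, each of dimension
$\le mn+\binom n2=2mn-d$, and each projecting onto $X$. Let $Z\subsetneq X$ be
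an irreducible closed set of codimension $\gamma(\pp)$ which dominates
$V(\pp)$. Then $Z\times_YZ$ contains neither of these subsets. Hence
$$2(mn-\gamma(\pp))-(d-\hgt\pp)\le\dim Z\times_YZ<2mn-d,$$
which is the required inequality.
\end{proof}

Let $C(U)$ be the Hochschild complex of $U\otimes R$. It is a complex of
$A$-modules with terms $U\otimes R\otimes K[G]^{\otimes i}$, $i\ge0$, and its
cohomology is $H^*(G,U\otimes R)$. Since $R$ is Cohen-Macaulay, the local
cohomology $H^i_\pp(R_\pp)$ vanishes for $i<\gamma(\pp)$. The terms of $C(U)$
are sums of copies of $R$, so
\begin{equation}\label{grade}
H^i_\pp(C(U)_\pp)=0\qquad\text{for }i<\gamma(\pp).
\end{equation}

\section{Some primitive vectors in $R$}\label{primitive}

In this section $n=2r\ge4$. Let $x_{ij},y_{ij}$ be the coordinates of $v_j$,
let $\Pi$ be the product of these $mn$ variables, and put
$$Q_k(v_j)=x_{1j}y_{1j}+\dots+x_{kj}y_{kj},\qquad a_j=m+1-2j .$$
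Give $x_{ij}$ the \emph{level} $(r-i)a_j$ and $y_{ij}$ the level $-(r-i)a_j$,
and extend additively to monomials. For $f\in R$, let $\init(f)$ be the sum of
the terms of $f$ of highest level. We have $\init(fg)=\init(f)\init(g)$.

\begin{defn}
Let $\iota(v)$ be the contraction with $\langle v,\cdot\rangle$ on
$\bigwedge V$. A \emph{rising step} with index $j$ is the operator
$u\mapsto u\wedge v_j$ from $\bigwedge^{i-1}V$ to $\bigwedge^iV$. A \emph{flat
step} with index $j$ is the operator $u\mapsto v_j\wedge\iota(v_j)u$ on
$\bigwedge^iV$. In both cases we require $1\le i\le r-1$, and we call $i$ the
\emph{height} of the step. A \emph{chain of height $k$} is an equivariant map
$u:X\to\bigwedge^kV$ obtained from $1\in\bigwedge^0V$ by a sequence of steps
with strictly increasing indices. We write $[u]\in R$ for the coefficient of
$e_1\wedge\dots\wedge e_k$ in $u$.
\end{defn}

\begin{lem}\label{chain}
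Let $u$ be a chain of height $k$. Then $[u]$ is homogeneous and primitive of
weight $\omega_k$. Up to sign, $\init[u]$ is a product with one factor for
each step. The factor for a step of height $i$ and index $j$ is $x_{ij}$ if
the step is rising, and $Q_i(v_j)$ if it is flat.
\end{lem}

\begin{proof}
The first assertion holds because $[u]$ is the pull-back of the primitive
vector $x_1\wedge\dots\wedge x_k$.

Put $\chi(e_{\pm i})=\pm(r-i)$, and extend $\chi$ additively to the standard
basis vectors of $\bigwedge V$. For $i\le r-1$, the maximum of $\chi$ on the
basis of $\bigwedge^iV$ is attained only at $e_1\wedge\dots\wedge e_i$. For a
step with index $j$, the matrix entry from a basis vector $b$ to a basis
vector $b'$ has all its terms of level $a_j(\chi(b')-\chi(b))$.

Let the steps of $u$ have the indices $j_1<\dots<j_s$. Then $[u]$ is a sum of
products of matrix entries, taken over the sequences of basis vectors
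$b_0=1,b_1,\dots,b_s=e_1\wedge\dots\wedge e_k$. Such a product has level
$$\sum_{l=1}^{s}a_{j_l}\bigl(\chi(b_l)-\chi(b_{l-1})\bigr)
=a_{j_s}\chi(b_s)+\sum_{l=1}^{s-1}(a_{j_l}-a_{j_{l+1}})\chi(b_l).$$
The $a_j$ decrease strictly. So the level is largest exactly when every $b_l$
has the form $e_1\wedge\dots\wedge e_i$. The corresponding matrix entries are
$x_{ij}$ and $Q_i(v_j)$.
\end{proof}

\begin{lem}\label{flag}
Let $k_1,\dots,k_m\in\{0,\dots,r-1\}$, with $k_j=j$ for $j<r$, and let
$J\subseteq\{r,\dots,m\}$. There is a homogeneous primitive vector $f\in R$ of
weight $\sum_j\omega_{k_j}$ such that
$$\init(f)=\pm\prod_{j=1}^m\ \prod_{i\le k_j}x_{ij}\cdot
\prod_{j\in J}\ \prod_{k_j<i<r}Q_i(v_j).$$
\end{lem}

\begin{proof}
We keep a list $u_0=1,u_1,\dots,u_{r-1}$, where $u_i$ is a chain of height
$i$. Start with $u_i=v_{r-i}\wedge\dots\wedge v_{r-1}$. By Lemma \ref{chain},
$$\prod_i\init[u_i]=\pm\prod_{j<r}\prod_{i\le j}x_{ij}.$$
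For $j=r,\dots,m$ in turn, put $k=k_j$ and do the following.
\begin{enumerate}
\item[(i)] Set $u_k$ aside.
\item[(ii)] Replace $u_1,\dots,u_k$ by
$u_0\wedge v_j,\dots,u_{k-1}\wedge v_j$.
\item[(iii)] If $j\in J$, apply the flat step with index $j$ to each $u_i$
with $k<i<r$.
\end{enumerate}
Consider the product of the $[u]$ over all chains which are in the list or
have been set aside. At stage $j$ its weight increases by $\omega_k$. By Lemma
\ref{chain}, its initial form is multiplied by $\pm x_{1j}\cdots x_{kj}$, and
also by $\prod_{k<i<r}Q_i(v_j)$ if $j\in J$. Take for $f$ the final product.
\end{proof}

\begin{prop}\label{fg}
Let $\lambda$ be dominant, with $\lambda_r=0$ and $\lambda_1\le c$. Let
$q=p^e\ge c+1$ and $\nu=2(q-1)\rho+q\lambda$. There are homogeneous $f,g\in R$
such that $f$ is primitive of weight $\nu$, $g$ is primitive of weight $-\nu$
for the opposite Borel subgroup $B^-$, and $\Pi^{q-1}$ has coefficient $\pm1$
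in $fg$.
\end{prop}

\begin{proof}
Let $\sigma$ be the automorphism of $R$ which interchanges $x_{ij}$ and
$y_{i,m+1-j}$. It preserves levels. It is induced by a permutation of the
$v_j$ and by the isometry $e_i\leftrightarrow e_{-i}$, which inverts the
torus. So it takes $B$-primitive vectors to $B^-$-primitive vectors of the
opposite weight.

Choose $k_1,\dots,k_m\in\{0,\dots,r-1\}$ with $k_j=k_{m+1-j}=j$ for $j<r$.
The $c+1$ middle entries $k_r,\dots,k_{m-r+1}$ are arbitrary. Apply Lemma
\ref{flag} with $J=\{r,\dots,m\}$, and multiply the result by the invariant
$\prod_jQ_r(v_j)$, to get $f_0$. Apply the lemma to the reversed sequence with
$J=\{m-r+2,\dots,m\}$, and then apply $\sigma$, to get $g_0$. Since
$\rho=\omega_1+\dots+\omega_{r-1}$, the weight of $f_0$ is
$$2\rho+\omega_{k_r}+\dots+\omega_{k_{m-r+1}},$$
and $g_0$ has the opposite weight. Moreover
$$\init(f_0g_0)=\pm\prod_{j=1}^m\Bigl(\prod_{i\le k_j}x_{ij}y_{ij}
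\prod_{k_j<i\le r}Q_i(v_j)\Bigr).$$
If $x_{ij}$ and $y_{ij}$ are given the degree $i$, then $\pm\Pi$ is the only
term of top degree in this expression.

Now $q\lambda$ is a sum of $q\lambda_1$ weights $\omega_k$ with $1\le k<r$,
and $q\lambda_1\le qc\le(q-1)(c+1)$. Adding copies of $\omega_0=0$, we can
distribute these weights over the middle entries of $q-1$ sequences. Let $f$
and $g$ be the products of the corresponding $f_0$ and $g_0$. Then $\Pi^{q-1}$
has coefficient $\pm1$ in $\init(fg)$, and hence in $fg$.
\end{proof}

\section{Cohen-Macaulayness of $M(T(\lambda))$}\label{cmtilt}

Let $q=p^e$. We write $R^q$ and $A^q=(R^q)^G$ for the subrings of $q$-th
powers, and $N^{(e)}$ for the $e$-th Frobenius twist of a $G$-module $N$. Let
$\Gamma$ be the $e$-th Frobenius kernel of the simply connected cover of $G$,
and let $\mathbb T$ be the maximal torus of this cover.

\begin{lem}\label{kernel}
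If $\lambda$ is dominant and $\nu=2(q-1)\rho+q\lambda$, then
$T(\nu)^\Gamma\cong T(\lambda)^{(e)}$.
\end{lem}

\begin{proof}
Let $St=L((q-1)\rho)$ be the Steinberg module of the cover. It is self-dual,
it is simple over $\Gamma$, it is injective over $\Gamma\mathbb T$, and
$St\otimes\nabla(\mu)^{(e)}\cong\nabla((q-1)\rho+q\mu)$
\cite[II.3.18, II.3.19, II.10.2]{ja}. Hence
$N=St\otimes St\otimes T(\lambda)^{(e)}$ is tilting, and injective over
$\Gamma\mathbb T$. Its highest weight is $\nu$.

Write $N$ as a sum of indecomposable modules. Since
$N^\Gamma\cong T(\lambda)^{(e)}$ is indecomposable, it lies in one summand
$P$. Then $P$ contains the one-dimensional $\Gamma\mathbb T$-module of weight
$q\lambda$, and therefore its injective hull. This hull has highest weight
$2(q-1)\rho+q\lambda$ \cite[II.11.6]{ja}. So $P\cong T(\nu)$.
\end{proof}

\begin{prop}\label{frobenius}
Let $n=2r\ge4$, $\lambda_r=0$, $\lambda_1\le c$ and $q\ge c+1$. Regard
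$M(T(\lambda))$ as an $A^q$-module by means of the Frobenius isomorphism
$A\cong A^q$. Then it is a direct summand of the $A^q$-module $A$. In
particular it is Cohen-Macaulay.
\end{prop}

\begin{proof}
The monomials with all exponents $<q$ form a basis of $R$ over $R^q$. Let
$\tau:R\to R^q$ be the coefficient of $\Pi^{q-1}$ in this basis. Up to
scalars, $\tau$ is the only $R^q$-linear map $R\to R^q$ which lowers degrees
by $mn(q-1)$. As $G$ has no non-trivial characters, $\tau$ is equivariant.

Let $\nu,f,g$ be as in Proposition \ref{fg}, and let $t^*\in T(\nu)^*$ be the
vector of weight $-\nu$ with $t^*(t_\nu)=1$. The homogeneous components of $R$
are good. By Fact 2(a), for $B$ and for $B^-$, there are $G$-maps
$$\alpha:T(\nu)\to R_{\deg f},\qquad\beta:T(\nu)^*\to R_{\deg g}$$
with $\alpha(t_\nu)=f$ and $\beta(t^*)=g$. Consider the equivariant
$R^q$-linear maps
$$T(\nu)\otimes R^q\longrightarrow R\longrightarrow
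\Hom_K(T(\nu)^*,R^q)=T(\nu)\otimes R^q,$$
given by $t\otimes a\mapsto\alpha(t)a$ and by
$h\mapsto(s\mapsto\tau(h\beta(s)))$. Since $\deg fg=mn(q-1)$, their composite
is $\theta\otimes1$ for a $G$-endomorphism $\theta$ of $T(\nu)$. We have
$\theta(t_\nu)=\tau(fg)t_\nu=\pm t_\nu$. As $T(\nu)$ is indecomposable,
$\theta$ is invertible.

Taking invariants, we see that $(T(\nu)\otimes R^q)^G$ is a direct summand of
the $A^q$-module $A$. Now $\Gamma$ acts trivially on $R^q\cong R^{(e)}$. By
Lemma \ref{kernel}, this summand is $(T(\lambda)^{(e)}\otimes R^q)^G$, which
is $M(T(\lambda))$ with the stated module structure. Finally, $A$ is a maximal
Cohen-Macaulay $A^q$-module, and hence so are its non-zero direct summands.
\end{proof}

\begin{thm}\label{tilting}
For all $n\ge3$ and all $p$, if $U$ is tilting of width $\le c$, then $M(U)$
is Cohen-Macaulay.
\end{thm}

\begin{proof}
We may assume that $U=T(\lambda)$ with $\lambda_r\ge0$ (Remark \ref{sign}).
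Let $U'$ be the tilting $G_{2r+2}$-module $T(\lambda_1,\dots,\lambda_r,0)$. By
Proposition \ref{frobenius}, its module of covariants for $G_{2r+2}$ acting on
$c+2r+1$ vectors is Cohen-Macaulay. By Facts 3 and 2(b), the restriction of
$U'$ to $G_n$ is tilting and has $U$ as a direct summand.

If $n=2r$, then $M(U')$ is Cohen-Macaulay by Corollary \ref{down}. If
$n=2r+1$, then $\widetilde M(U')$ is Cohen-Macaulay by Lemma \ref{slice},
applied to (S1) for $G_{2r+2}$ with $k=1$. Since $U'\otimes R$ is good, Lemma
\ref{cut} shows that $M(U')$ is Cohen-Macaulay. In both cases $M(U)$ is a
direct summand of $M(U')$.
\end{proof}

\section{Cohen-Macaulayness of $M(U)$}\label{crit}

\subsection{The bound on the width}
\begin{prop}\label{necessary}
If $M(U)$ is Cohen-Macaulay, then $U$ has width $\le c$.
\end{prop}

\begin{proof}
By Weyl group symmetry, the width is the largest $|\mu_1|$ over the weights
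$\mu$ of $U$. By Corollary \ref{down}, it is therefore enough to treat $n=2$
and $n=3$.

\head{Case 1: $n=2$.} Here $m=c+1\ge2$ and $\dim A=2m-1>m$. Let
$\mathfrak x$ and $\mathfrak y$ be the ideals of $R$ generated by the $x_{1j}$
and by the $y_{1j}$. The radical of $A_+R$ is $\mathfrak x\cap\mathfrak y$. By
the Mayer-Vietoris sequence,
$H^m_{A_+}(R)=H^m_{\mathfrak x}(R)\oplus H^m_{\mathfrak y}(R)$. Every weight
$a$ with $|a|\ge m$ occurs in this module. So for such $a$ the component of
$R$ of weight $a$ is not Cohen-Macaulay.

\head{Case 2: $n=3$.} We first show that $H^1(G,U\otimes R)=0$. A subspace of
$V_3$ which contains no non-degenerate plane is conjugate to a subspace of
$Ke_1+Ke_0$. Letting the torus contract $e_1$, we see that $V(\dd)\subset Y$
is the image of $(Ke_0)^{\oplus m}$. Hence $\hgt\dd\ge(3m-3)-m\ge3$.

Suppose that $\pp$ is an associated prime of $H^1(G,U\otimes R)$. Then
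$\hgt\pp\ge3$ by Lemma \ref{torsor}, and $\gamma(\pp)\ge2$ by Lemma
\ref{small}. The map $M(U)=H^0(C(U))\to C(U)$ gives an exact sequence
$$H^1_\pp(C(U)_\pp)\to H^0_\pp\bigl(H^1(G,U\otimes R)_\pp\bigr)\to
H^2_\pp(M(U)_\pp).$$
The left term vanishes by \eqref{grade}, and the right term vanishes because
$M(U)$ is Cohen-Macaulay. The middle term is non-zero, a contradiction.

By Lemma \ref{cut}, $\widetilde M(U)$ is Cohen-Macaulay. Lemma \ref{slice},
applied to (S2), now reduces us to Case 1 with $m-1=c+1$ vectors.
\end{proof}

\subsection{Duality}
\begin{prop}\label{duality}
Let $U$ have width $\le c$. Then $H^*(G,U\otimes R)$ is a finitely generated
$A$-module, and in the derived category of $A$-modules
$$C(U^*)\cong\RHom_A(C(U),A).$$
The dual of $M(U)\to C(U)$ induces on $H^0$ the isomorphism of Lemma
\ref{torsor}(2).
\end{prop}

\begin{proof}
Represent $U$ by a bounded complex $T^\bullet$ of tilting modules of width
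$\le c$ (Fact 4). The dual complex represents $U^*$. For $T$ tilting,
$T\otimes R$ is good and has no higher cohomology. Hence
$C(U)\cong M(T^\bullet)$ and $C(U^*)\cong M((T^\bullet)^*)$. By Lemma
\ref{torsor}(2), the latter complex is $\Hom_A(M(T^\bullet),A)$. By Theorem
\ref{tilting} and \eqref{localduality}, $\Ext^i_A(M(T^j),A)=0$ for $i>0$ and
all $j$. So this complex computes $\RHom_A(C(U),A)$. The last assertion holds
because the pairing of $T^\bullet$ with its dual induces on $H^0$ the pairing
of $U$ with $U^*$.
\end{proof}

\begin{thm}\label{criterion}
$M(U)$ is Cohen-Macaulay if and only if $U$ has width $\le m-n+1$ and
$H^i(G,U\otimes R)=H^i(G,U^*\otimes R)=0$ for all $i>0$.
\end{thm}

\begin{proof}
If the conditions hold, then $\RHom_A(M(U),A)\cong M(U^*)$ by Proposition
\ref{duality}. So $M(U)$ is Cohen-Macaulay by \eqref{localduality}.

Conversely, let $M(U)$ be Cohen-Macaulay. Then $U$ has width $\le c$ by
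Proposition \ref{necessary}. Further, $\RHom_A(M(U),A)\cong M(U^*)$, and this
module is Cohen-Macaulay too. Let $E(U)$ be the cone of $M(U)\to C(U)$. Its
cohomology is $H^i(G,U\otimes R)$ in the degrees $i>0$, and zero in the other
degrees. Dualizing, we get an exact triangle
$$\RHom_A(E(U),A)\to C(U^*)\to M(U^*)\to .$$
By Proposition \ref{duality}, the second arrow is an isomorphism on $H^0$, so
it splits the map $M(U^*)\to C(U^*)$. Hence
\begin{equation}\label{split}
C(U^*)\cong M(U^*)\oplus E(U^*),\qquad E(U^*)\cong\RHom_A(E(U),A).
\end{equation}
The same holds with $U$ and $U^*$ interchanged. It remains to show that
$E(U)=0$.

Suppose not. Let $\pp$ be a minimal prime in the support of the cohomology of
$E(U)$, and put $h=\hgt\pp$. Then $E(U)_\pp$ has cohomology of finite length.
Since $A_\pp$ is Gorenstein, \eqref{split} shows that $H^{h-i}(E(U^*))_\pp$ is
the Matlis dual of $H^i(E(U))_\pp$ for every $i$. Choose $i$ so that these
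modules are non-zero. Then $i>0$ and $h-i>0$, so $\pp\ne0$.

The local cohomology of a complex with cohomology of finite length is its
cohomology. By the splittings, $H^i_\pp(C(U)_\pp)\ne0$ and
$H^{h-i}_\pp(C(U^*)_\pp)\ne0$. Now \eqref{grade} gives $i\ge\gamma(\pp)$ and
$h-i\ge\gamma(\pp)$. Thus $h\ge2\gamma(\pp)$, contrary to Lemma \ref{small}.
\end{proof}

\begin{rem}
If $p\ne2$ or $n$ is even, then $V$ is tilting. So the module of equivariant
maps $X\to V^{\otimes k}$ is Cohen-Macaulay exactly for $k\le m-n+1$. The
theorem of \cite{lrss} concerns $k=0$.
\end{rem}

\section{The case $p\ge n$}\label{large}

In this section we assume that $p\ge n$ or $n=3$.

\begin{lem}\label{summand}
Let $\lambda$ be dominant with $\lambda_1\le c$. Then some direct summand of
$R$ maps onto $\nabla(\lambda)$ with good kernel. If $p\ge n$, then
$T(\lambda)$ is a direct summand of $R$.
\end{lem}

\begin{proof}
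For $n=3$, the first assertion follows from \eqref{quadric}. So it is enough
to prove the second. Here $p$ is odd, and $W=V^*$ is tilting. We may assume
$\lambda_r\ge0$.

Let $\kappa$ be a partition whose diagram fits in an $r\times r$ square. Its
hook lengths are at most $2r-1<p$. The Young symmetrizer of $\kappa$, divided
by the product of the hook lengths, is therefore an idempotent defined over
$\mathbb Z_{(p)}$. Its image $N_\kappa$ in $W^{\otimes|\kappa|}$ is a tilting
module. The character of $N_\kappa$ as a $GL(W)$-module is the Schur
polynomial of $\kappa$, so its lexicographically largest $G$-weight is
$\kappa$. The row symmetrizer factors through
$S^{\kappa_1}W\otimes\dots\otimes S^{\kappa_r}W$. Hence $N_\kappa$ is a direct
summand of this module, and so of $K[V^{\oplus r}]$.

Cut the diagram of $\lambda$ into $s=\lceil c/r\rceil$ blocks, each with at
most $r$ columns. This gives $\lambda=\kappa^1+\dots+\kappa^s$, with each
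$\kappa^j$ as above. Since $rs\le c+r-1\le m$, the tilting module
$N_{\kappa^1}\otimes\dots\otimes N_{\kappa^s}$ is a direct summand of $R$. By
Fact 2(b), it has $T(\lambda)$ as a direct summand.
\end{proof}

The \emph{Weyl filtration dimension} $\wfd(U)$ is the largest $i$ such that
$\Ext^i_G(U,\nabla(\mu))\ne0$ for some $\mu$. It is finite by Fact 4, and it
is zero exactly when $U$ has a Weyl filtration.

\begin{lem}\label{detect}
If $U$ has width $\le c$, then $\wfd(U)$ is the largest $i$ for which
$H^i(G,U^*\otimes R)=\Ext_G^i(U,R)$ is non-zero.
\end{lem}

\begin{proof}
Let $s=\wfd(U)$. For $i>s$, the functor $\Ext^i_G(U,-)$ vanishes on all good
modules, and in particular on $R$. Choose $\mu$ with
$\Ext^s_G(U,\nabla(\mu))\ne0$. By Facts 4 and 1, some tilting module of width
$\le c$ has a non-zero map to $\nabla(\mu)$. So $\mu_1\le c$. Let
$N\to\nabla(\mu)$ be the surjection given by Lemma \ref{summand}. Its kernel
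is good, so $\Ext^s_G(U,N)\to\Ext^s_G(U,\nabla(\mu))$ is surjective. Hence
$\Ext^s_G(U,R)\ne0$.
\end{proof}

\begin{thm}\label{classification}
Let $p\ge n$ or $n=3$. Then $M(U)$ is Cohen-Macaulay if and only if $U$ is a
direct sum of modules $T(\lambda)$ with $\lambda_1\le m-n+1$.
\end{thm}

\begin{proof}
If $M(U)$ is Cohen-Macaulay, then $U$ has width $\le c$, and
$\wfd(U)=\wfd(U^*)=0$ by Theorem \ref{criterion} and Lemma \ref{detect}. So
$U$ is tilting. The converse is Theorem \ref{tilting}.
\end{proof}

Each of $\nabla(\lambda)$, $\Delta(\lambda)$, $L(\lambda)$ is tilting exactly
when $\nabla(\lambda)$ is simple. Hence

\begin{cor}\label{simple}
Let $p\ge n$ or $n=3$, and let $U$ be one of $\nabla(\lambda)$,
$\Delta(\lambda)$, $L(\lambda)$. Then $M(U)$ is Cohen-Macaulay if and only if
$\lambda_1\le m-n+1$ and $\nabla(\lambda)$ is simple.
\end{cor}

\begin{thm}\label{depth}
Let $p\ge n$ or $n=3$, and let $U$ be good of width $\le m-n+1$. Then
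$$\depth M(U)=mn-\tbinom n2-\wfd(U).$$
In particular, let $\lambda_1\le m-n+1$, and suppose that $p$ divides none of
the integers $(\lambda+\rho,\alpha^\vee)$, $\alpha$ a root. Then
$$\depth M(\nabla(\lambda))=mn-\binom n2-\sum_{\alpha>0}
\Bigl\lfloor\frac{(\lambda+\rho,\alpha^\vee)}{p}\Bigr\rfloor .$$
\end{thm}

\begin{proof}
Since $U\otimes R$ is good, $C(U)\cong M(U)$. By Proposition \ref{duality},
$\Ext^i_A(M(U),A)\cong H^i(G,U^*\otimes R)$. The first formula follows from
\eqref{localduality} and Lemma \ref{detect}. For $\lambda$ as stated,
$\wfd(\nabla(\lambda))$ equals the displayed sum, by a theorem of Parker
\cite[Theorem 4.2]{pa}.
\end{proof}

\section{The case $p<n$}\label{smallp}

In this section $n\ge4$, $p<n$ and $m\ge n^2$. We show that the conclusion of
Theorem \ref{classification} fails.

\begin{lem}\label{cokernel}
Let $\mu$ be dominant with $\mu_1\le c$. Let $P$ be a tilting module of width
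$\le c$, and let $t\in P$ be primitive of weight $\mu$. Suppose that
\begin{enumerate}
\item[(A)] every primitive vector of weight $\mu$ in $R$ is the image of $t$
under a $G$-map $P\to R$;
\item[(B)] every $G$-map $P\to T(\mu)$ kills $t$.
\end{enumerate}
Then there is a good module $U$ which is not tilting, and for which $M(U)$ is
Cohen-Macaulay.
\end{lem}

\begin{proof}
Choose a map $T(\mu)\to P$ sending $t_\mu$ to $t$, and an embedding
$T(\mu)/\Delta(\mu)\to P'$ as in Fact 2(c). Together they give a map
$j:T(\mu)\to P\oplus P'$ with $j(t_\mu)=(t,0)$.

Every $G$-map $T(\mu)\to R$ factors through $j$. Indeed, by (A) we may assume
that it kills $t_\mu$. It is then defined on $T(\mu)/\Delta(\mu)$, and it
extends to $P'$ by Fact 1. The maps $T(\mu)\to R$ have no common kernel, by
Lemma \ref{torsor}(1). So $j$ is injective.

Let $U$ be the cokernel of $j$. It is good and has width $\le c$, and the long
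exact sequence gives $\Ext^i_G(U,R)=0$ for $i>0$. By (B), $j$ does not split.
So $U$ is non-zero, and by Fact 1 it is not tilting. By Theorem
\ref{criterion}, $M(U)$ is Cohen-Macaulay.
\end{proof}

The images of $t$ under the maps $P\to R$ form a vector space, so (A) may be
checked on a spanning set. For (B) we use the following trace argument (cf.\
\cite{bc}).

\begin{lem}\label{trace}
Let $H\subset G$ be generated by the root subgroups for $\pm\alpha$, where
$\alpha$ runs over a set of simple roots orthogonal to $\mu$. Suppose that the
primitive vector $t$ of weight $\mu$ lies in an $H$-submodule $S\otimes N$ of
$P$, where $S$ is a direct sum of indecomposable $H$-modules of dimension
divisible by $p$. Then (B) holds.
\end{lem}

\begin{proof}
The vector $t$ and the lowest weight vector $t^*$ of $T(\mu)^*$ are
$H$-invariant. Let $\psi:P\to T(\mu)$ be a $G$-map. Then $t^*\psi$ and $t$
define $H$-maps $S\to N^*\to S$, and the trace of their composite is
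$t^*(\psi(t))$. An endomorphism of an indecomposable module has only one
eigenvalue. So every $H$-endomorphism of $S$ has trace zero, and $\psi(t)=0$.
\end{proof}

\subsection{Odd $p$}\label{odd}
Put $\ell=(p+1)/2$. Then $2\le\ell\le r$ and $\ell<p$. Put $k=c-\ell$ and
$\mu=k\omega_\ell$. Since $m\ge n^2$ and $\ell\le n/2$, we have $k\ge\ell$ and
\begin{equation}\label{count}
k\ell-n-m(\ell-1)=m-n-\ell(n+\ell-1)>0 .
\end{equation}
Let $W=V^*\cong V$, and regard exterior powers as spaces of alternating
tensors. Let
$$t_0=(x_1\wedge\dots\wedge x_\ell)^{\otimes k}\in
({\textstyle\bigwedge^\ell}W)^{\otimes k}\subset W^{\otimes k\ell}.$$
Thus there are $k$ blocks of $\ell$ slots each. Let $\theta$ be the map on
$W^{\otimes k\ell}$ which multiplies the first slots of the first $\ell$
blocks into $S^\ell W$. Put
$$t=\theta(t_0)\in P=S^\ell W\otimes
({\textstyle\bigwedge^{\ell-1}}W)^{\otimes\ell}\otimes
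({\textstyle\bigwedge^\ell}W)^{\otimes(k-\ell)}.$$
As $\ell<p$, the module $P$ is a direct summand of a tensor power of $W$. So
it is tilting, and its width is $k+\ell=c$.

\head{Verification of (A).} By Fact 2(b), $t_0$ is the highest weight vector
of a direct summand $T(\mu)$ of $(\bigwedge^\ell W)^{\otimes k}$, and hence of
$W^{\otimes k\ell}$. So every primitive vector of weight $\mu$ in $R$ is
$\phi(t_0)$ for some $G$-map $\phi:W^{\otimes k\ell}\to R$. Such a $\phi$ is
an invariant of $m+k\ell$ vectors which is linear in each of the last $k\ell$.

For $p\ne2$, the invariants are generated by inner products and determinants,
and a product of two determinants is a polynomial in inner products
\cite{dp,lrss}. So we may assume that $\phi$ is a product of inner products
and at most one determinant. If two slots are paired with each other, then
$\phi(t_0)=0$, because $x_1,\dots,x_\ell$ span an isotropic subspace.
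Otherwise at least $k\ell-n$ slots are paired with vectors $v_j$. By
\eqref{count}, some $v_j$ is paired with $\ell$ slots. If two of these are in
the same block, then $\phi(t_0)=0$. If not, we may assume that they are the
first slots of the first $\ell$ blocks, since permuting the blocks, or the
slots in a block, changes $t_0$ at most by a sign. Then $\phi$ factors through
$\theta$, as required.

\head{Verification of (B).} Let $W_0=Kx_1+\dots+Kx_\ell$ and $H=SL(W_0)$. Then
$t$ lies in the tensor product of $S=S^\ell W_0$ with the remaining factors of
$P$. The $H$-module $S$ is simple, since $\ell<p$. Its dimension
$\binom{2\ell-1}{\ell}=\binom p\ell$ is divisible by $p$. So Lemma \ref{trace}
applies.

\subsection{The case $p=2$, $n\ne5,6$}\label{two}
For $p=2$ and any $n$, let $W=V_n^*$ if $n$ is even, and $W=V_{n+1}^*$ if $n$
is odd. Then $W=T(\eps_1)$. For even $n$ this is clear. For odd $n$ it follows
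from Fact 3, since $\nabla(\eps_1)=V_n^*$ is not simple.

The module $T(a\eps_1)$ is a direct summand of $W^{\otimes a}$. By
\eqref{quadric} and Facts 1 and 2, a direct sum of modules $T(a\eps_1)$ maps
onto $K[V]$ with good kernel. Taking tensor products, we find a direct sum of
summands of tensor powers of $W$ which maps onto $R$ with good kernel.
Primitive vectors lift along this map, by Fact 1. Hence \emph{it suffices to
check (A) with $R$ replaced by the modules $W^{\otimes a}$.}

Now let $n=4$ or $n\ge7$. Take
$$\mu=\omega_2,\qquad P=W\otimes W^*\otimes T(\mu),\qquad
t=\mathrm{id}_W\otimes t_\mu .$$
The width of $P$ is $3\le c$. A non-zero primitive vector of weight $\mu$ in
$W^{\otimes a}$ has $a\ge1$, and it is the image of $t_\mu$ under a map
$T(\mu)\to W\otimes W^{\otimes(a-1)}$. By adjunction, this map factors through
the map $T(\mu)\to P$, $s\mapsto\mathrm{id}_W\otimes s$. This proves (A).

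For (B), take $H=SL_2\times G_{n-4}$, the first factor corresponding to the
root $\eps_1-\eps_2$; for $n=4$ omit the second factor. As an $H$-module, $W$
is the sum of two simple modules of dimension $2$ and, if $n\ge7$, of the
module $T(\eps_1)$ of $G_{n-4}$, which has even dimension. So Lemma
\ref{trace} applies with $S=W$.

\subsection{The case $p=2$, $n=5,6$}\label{fivesix}
Here $W$ has the ordered basis
$$x_1,\ x_2,\ x_3,\ y_3,\ y_2,\ y_1 .$$
Its initial segments span $B$-submodules, and this remains true if $x_3$ and
$y_3$ are interchanged. We write weights with three coordinates, the third
being ignored if $n=5$.

Let $\alpha=\eps_1-\eps_2$, and let $F$ be the root vector for $-\alpha$ in
the Lie algebra. Thus $Fx_1=x_2$, $Fy_2=y_1$, and $F$ kills the other basis
vectors. If $h$ is primitive of weight $(3,1,j)$, then $Fh$ is primitive of
weight $(2,2,j)$. Indeed, the root vector for $\alpha$ sends $Fh$ to $2h=0$,
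and all the other divided powers of simple root vectors kill $Fh$. We call the
vectors of this form $Fh$ \emph{special}. Take
$$\mu=(2,2,0),\qquad P=T(3,1,0),\qquad t=Ft_{(3,1,0)} .$$
The width of $P$ is $3\le c$, and (B) holds because $(3,1,0)$ is not a weight
of $T(\mu)$. By \S\ref{two} and Fact 2(a), for (A) it suffices to show that
\emph{every primitive vector of weight $\mu$ in $W^{\otimes a}$ is special}.

\head{Leading terms.} Let $N$ be good. Write $h\in W\otimes N$ as
$\sum_ww\otimes h_w$, where $w$ runs over the basis. The \emph{leading term}
of $h$ is the last non-zero term. If $h$ is primitive with leading term
$w\otimes h_w$, then $h_w$ is primitive.

Conversely, let $h'\in N$ be non-zero and primitive, and suppose that the
weight $\nu$ of $w\otimes h'$ is dominant; if $n=5$, suppose that $\nu=(3,1)$.
Then $w\otimes h'$ is the leading term of a primitive vector. Indeed, the
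obstructions lie in the groups $\Ext^1_B(\nu-\eta,N)$, where $\eta$ is a
weight of $W$. Each $\nu-\eta$ is dominant or has the value $-1$ on a simple
coroot. In the first case the group is $\Ext^1_G(\Delta(\nu-\eta),N)=0$, and
in the second it vanishes as well \cite[II.4.5, II.4.7, II.5.4]{ja}. Using
both orderings of the basis, we see that for $w\in\{x_3,y_3\}$ the primitive
vector can be chosen in
$$w\otimes h'+(Kx_1+Kx_2)\otimes N .$$
We denote any such choice by $w*h'$.

\head{Claim.} \emph{Let $h\in W\otimes N$ be primitive of weight $(2,2,j)$,
$|j|\le1$. If $h_{y_1}=h_{y_2}=0$, and $h_{x_3}$ and $h_{y_3}$ are special,
then $h$ is special.}

\medskip
For each $w\in\{x_3,y_3\}$ with $h_w\ne0$, write $h_w=Fh'$ with $h'$
primitive, and subtract $F(w*h')$ from $h$. This is possible because $(3,1,j)$
is dominant. We are left with a primitive vector
$x_1\otimes h_1+x_2\otimes h_2$, and $h_2$ is primitive. Subtract the special
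vector $F(x_1\otimes h_2)$. What remains is $x_1\otimes h_1'$, where $h_1'$ is
primitive of the non-dominant weight $(1,2,j)$. So $h_1'=0$, and the Claim is
proved.

\head{Case 1: $n=5$.} We use induction on $a$, the case $a=0$ being trivial.
Let $h\in W\otimes W^{\otimes(a-1)}$ be primitive of weight $(2,2)$. If
$h_{y_1}\ne0$, choose a primitive vector $h'$ with leading term
$y_2\otimes h_{y_1}$, which has weight $(3,1)$, and subtract $Fh'$ from $h$.
So we may assume $h_{y_1}=0$. Then $h_{y_2}$ is primitive of weight $(2,3)$,
and hence zero. Now $h_{x_3}$ and $h_{y_3}$ are primitive of weight $(2,2)$.
They are special by induction, and the Claim applies.

\head{Case 2: $n=6$.} Iterating the passage to the leading term, we attach to
a non-zero tensor its \emph{leading word} $w_a\cdots w_1$. It is the
lexicographically last word which occurs in the tensor. Call a word
\emph{dominant} if all the weights $\lambda^i$ of its final segments
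$w_i\cdots w_1$ are dominant. By the above, the leading words of primitive
vectors are exactly the dominant words. So it suffices to show that each
dominant word of weight $\mu$ is the leading word of a special vector.

We split off the first column, as in the theory of Pieri algebras \cite{kl}.
Write $\lambda^i=\sigma^i+\kappa^i$, where $\sigma^i\in\{0,\pm1\}^3$ is the
vector of signs of $\lambda^i$. Both summands are dominant, and each letter
changes exactly one of them. So the given word is a shuffle of two dominant
words $\mathbf f$ and $\mathbf g$ of weight $(1,1,0)$, where $\mathbf f$
consists of the letters which change $\sigma^i$. Each $\sigma^i$ is one of
$0$, $(1,0,0)$, $(1,1,0)$, $(1,1,\pm1)$. Hence
$$\mathbf f=z_s\cdots z_1\,x_2\,\mathbf u,\qquad
z_1,\dots,z_s\in\{x_3,y_3\},$$
where $\mathbf u$ is a dominant word of weight $(1,0,0)$.

Choose primitive vectors $f_0$ and $g$ with the leading words $x_2\mathbf u$
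and $\mathbf g$, and put $f_i=z_i*f_{i-1}$. Each $f_i\otimes g$ is primitive
of weight $(2,2,j)$ with $|j|\le1$. By the Claim, $f_0\otimes g$ is special,
and then by induction so are all the $f_i\otimes g$. Permutations of the
tensor factors preserve special vectors. Applying the shuffle to
$f_s\otimes g$, we obtain a special vector whose leading word is the given
word.

\medskip
By \S\S\ref{odd}--\ref{fivesix} and Lemma \ref{cokernel}, we have proved

\begin{thm}\label{sharp}
Let $n\ge4$, $p<n$ and $m\ge n^2$. There is a good module $U$ which is not
tilting, and for which $M(U)$ is Cohen-Macaulay.
\end{thm}

\section{Covariants for the adjoint action of $SL_2(K)$}\label{adjoint}

Let $SL_2(K)$ act by conjugation on $sl_2(K)^{\oplus m}$, $m\ge3$. As in (S2),
this is the action of $G_3=PGL_2$ on $V_3^{\oplus m}$, for every $p$. The
weight $a\eps_1$ of $G_3$ is the weight $2a$ of $SL_2(K)$. The part of an
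$SL_2(K)$-module with odd weights has no non-zero covariants, so we consider
only modules with even weights.

\begin{thm}\label{sl2}
Let $p$ be arbitrary, and let $U\ne0$ be a finite-dimensional $SL_2(K)$-module
with even weights.
\begin{enumerate}
\item $M(U)$ is Cohen-Macaulay if and only if $U$ is tilting and its weights
are at most $2m-4$.
\item $M(S^{2a}K^2)$ is Cohen-Macaulay if and only if $a\le m-2$ and
$2a+1=bp^e$ with $1\le b<p$ and $e\ge0$.
\item If $a\le m-2$ and $p\nmid2a+1$, then
$$\depth M(S^{2a}K^2)=3m-3-\lfloor(2a+1)/p\rfloor .$$
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{classification}, Corollary \ref{simple} and Theorem
\ref{depth} with $n=3$. For (2), note that by Steinberg's tensor product
theorem the induced module $S^kK^2$ is simple exactly when $k+1=bp^e$ with
$1\le b<p$.
\end{proof}

\end{document}
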